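\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}
\title[Quantized growth of entire conformal curves]{Entire conformal curves have quantized energy growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-constant entire conformal curve $\R^n\to\R^m$ of polynomial growth is asymptotic to a unique homogeneous curve. Its degree is $\sqrt{k(k+n-2)/(n-1)}$ for an integer $k\geq1$ with $n(k-1)$ even. Consequently, the average energy of a non-affine curve in a ball of large radius $r$ is at least $cr^{n(\gamma_n-1)}$, where $\gamma_n^2=2n/(n-1)$ for even $n$ and $\gamma_n^2=3(n+1)/(n-1)$ for odd $n$. This strengthens Ikonen's theorem that the average energy is unbounded.

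The bound is optimal in all but at most finitely many dimensions. In fact, every admissible $k$ occurs once $n$ is large, because the cone over the $k$th standard minimal immersion of the sphere is then calibrated by a constant-coefficient form. In dimension three, only $k=1$ and $k=3$ occur.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background on conformal curves}
Let $2\leq n\leq m$. A constant-coefficient form $\omega\in\Lambda^n\R^m$ is a \emph{calibration} if its maximum over orthonormal $n$-frames, called its comass, is one \cite{HL82}. An entire \emph{conformal $\omega$-curve} is a map satisfying
\begin{equation}\label{eq:curve}
F\in\mathcal C^1(\R^n,\R^m)\quad\text{and}\quad \|DF\|^n=\star F^*\omega ,
\end{equation}
where $\|DF\|$ is the operator norm. A \emph{conformal curve} is a conformal $\omega$-curve for some calibration $\omega$. The class originates in the works of Smith \cite{Smi11} and Pankka \cite{Pan20}, and it contains the holomorphic curves $\mathbb C\to\mathbb C^l$.

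Write $|\cdot|$ for the Hilbert--Schmidt norm. Every $\mathcal C^1$ map satisfies $\star F^*\omega\leq n^{-n/2}|DF|^n\leq\|DF\|^n$, and the integral of $F^*\omega$ depends only on boundary values. Hence a conformal curve minimizes the $n$-energy, and with $\lambda=\|DF\|$ we have
\begin{equation}\label{eq:harmonic}
(DF)^tDF=\lambda^2I\quad\text{and}\quad \Div(\lambda^{n-2}DF)=0\ \text{ weakly};
\end{equation}
see \cite{CKM20,IP24}. A $\mathcal C^1$ solution of \eqref{eq:harmonic} is a \emph{weakly conformal $n$-harmonic map}.

\subsection{Energy growth and blow-downs}
Consider the average energy
\[
h(r)=\fint_{B_r}\|DF\|^n\,dx,\qquad B_r=B_r(0).
\]
Ikonen \cite[Theorem 1.1]{Iko25} proved that an entire conformal curve is affine if $h$ is bounded. We replace boundedness by a power of $r$. Set
\[
\alpha_k=\sqrt{\frac{k(k+n-2)}{n-1}},\qquad
\gamma_n=\begin{cases}\alpha_2=\sqrt{2n/(n-1)},& n\text{ even},\\[2pt] \alpha_3=\sqrt{3(n+1)/(n-1)},& n\text{ odd}.\end{cases}
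\]

\begin{theorem}\label{thm:gap}
A conformal curve $F\colon\R^n\to\R^m$ is affine if
\begin{equation}\label{eq:gap}
\liminf_{r\to\infty}\,r^{-n(\gamma_n-1)}h(r)=0.
\end{equation}
This is optimal for $n=2,3,4$ and for all sufficiently large $n$: in these dimensions there are $m$ and a non-affine conformal curve $\R^n\to\R^m$ with $h(r)=r^{n(\gamma_n-1)}$.

For weakly conformal $n$-harmonic maps, the same implication holds with $\alpha_2$ in place of $\gamma_n$, and it is optimal in this sense for every $n\geq2$.
\end{theorem}

The gap comes from the following description of all curves of polynomial growth. We call $\Phi\colon\Sp^{n-1}\to\Sp^{m-1}$ a \emph{minimal homothety of degree $k$} if its components are spherical harmonics of degree $k$ and its differential multiplies lengths by $\alpha_k$. Up to scaling, these are the minimal isometric immersions of spheres studied by Takahashi \cite{Tak66} and do Carmo--Wallach \cite{dCW71}.

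\begin{theorem}\label{thm:asymptotics}
Let $F\colon\R^n\to\R^m$ be a non-constant weakly conformal $n$-harmonic map with $\liminf_{r\to\infty}\log h(r)/\log r<\infty$. Then there are $c>0$, an integer $k\geq1$, and a minimal homothety $\Phi$ of degree $k$ such that
\[
r^{-\alpha_k}F(rx)\to c\,|x|^{\alpha_k}\Phi(x/|x|)\quad\text{in }\mathcal C^1_{loc}(\R^n)\text{ as }r\to\infty .
\]
In particular, $F$ is proper and $r^{-n(\alpha_k-1)}h(r)\to c^n\alpha_k^{n-1}$. The map $F$ is affine if and only if $k=1$. If $F$ is a conformal curve, then $n(k-1)$ is even.
\end{theorem}

In dimension three we determine exactly which polynomial rates occur.

\begin{corollary}\label{cor:three}
For a conformal curve $F\colon\R^3\to\R^m$, exactly one of the following holds: $F$ is affine; $r^{-3(\sqrt6-1)}h(r)$ has a positive finite limit; $r^{-N}h(r)\to\infty$ for every $N$. Each case occurs for a suitable calibration.
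\end{corollary}

The closest earlier work is Ikonen's recent paper \cite{Iko26} on singular sets. For conformal curves with $n\geq3$, he constructs a monotone frequency function and proves that blow-ups at a point converge, along subsequences, to cones over minimal homotheties. He also gives non-affine homogeneous associative and coassociative curves. The exponents $\alpha_k$ are thus already present in his local theory, and his frequency function offers another route to homogeneous subsequential blow-downs and to the logarithmic order of $h$. Theorem~\ref{thm:asymptotics} goes further by giving a unique limit with the exact normalization $r^{\alpha_k}$. This normalization is what yields the endpoint in \eqref{eq:gap}.

Our proof uses an equation for $\log|F|$, which is a form of the monotonicity formula for minimal submanifolds, and a decay estimate on the cylinder. Iliashenko \cite{Ili26} uses a related $n$-Laplace inequality for $\log\|DF\|$ to prove that weakly conformal $n$-harmonic maps have discrete critical sets.

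\begin{remark}
Let $n\geq3$. If $\omega$ is the Special Lagrangian calibration, or if $m\leq6$, non-constant conformal $\omega$-curves are immersions \cite[Theorem 1.5 and Corollary 1.6]{Iko26}. The limit in Theorem~\ref{thm:asymptotics} must then have $k=1$, so every entire conformal $\omega$-curve of polynomial growth is affine.
\end{remark}

\subsection{Calibrated cones over spheres}
Let $\cH_k$ be the space of homogeneous harmonic polynomials of degree $k$ on $\R^n$, with the $L^2$ inner product of the standard Gaussian measure. The \emph{standard immersion} $\Phi_k$ of $\Sp^{n-1}$ into the unit sphere of $\cH_k$ is defined by
\begin{equation}\label{eq:standard}
\phi(\theta)=\kappa\,\langle\phi,\Phi_k(\theta)\rangle\quad\text{for }\phi\in\cH_k,\qquad
\kappa^2=\frac{\dim\cH_k}{n(n+2)\cdots(n+2k-2)} .
\end{equation}
It is an $\SO(n)$-equivariant minimal homothety of degree $k$ \cite{dCW71}. A computation in polar coordinates shows that
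\[
V_k\colon\R^n\to\cH_k,\qquad V_k(x)=|x|^{\alpha_k}\Phi_k(x/|x|),
\]
is a $\mathcal C^1$ solution of \eqref{eq:harmonic}. The harder question is whether it solves \eqref{eq:curve} for some calibration.

\begin{theorem}\label{thm:cones}
For every $k\geq2$ there is $n_0(k)$ such that, for $n\geq n_0(k)$, the map $V_k$ is a conformal curve if and only if $n(k-1)$ is even. In that case a calibration is given by a positive multiple of
\[
\Omega(f_1,\dots,f_n)=(2\pi)^{-n/2}\int_{\R^n}e^{-|x|^2/2}\,df_1\wedge\dots\wedge df_n,\qquad f_i\in\cH_k .
\]
For $n=3$ and $k\geq4$, the map $V_k$ is not a conformal curve.
\end{theorem}

The examples for $n=3$ and $n=4$ in Theorem~\ref{thm:gap} come from \cite{Iko26} and from a comass computation of Gluck--Mackenzie--Morgan \cite{GMM95}, respectively. We do not compute $n_0(k)$. In the finitely many remaining dimensions $n\geq5$, the implication in Theorem~\ref{thm:gap} holds, but we have not proved that $\gamma_n$ is optimal for conformal curves.

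We prove Theorem~\ref{thm:cones} in Section~\ref{sec:cones}, without using the later sections. Section~\ref{sec:growth} contains the growth estimates, and Section~\ref{sec:main} the remaining proofs.

\section{Calibrated cones over spheres}\label{sec:cones}

\subsection{Two obstructions}
\begin{lemma}\label{lem:obstruction}
Let $\Phi$ be a minimal homothety of degree $k\geq1$ for which $G(x)=|x|^{\alpha_k}\Phi(x/|x|)$ is a conformal $\omega$-curve. Then $n(k-1)$ is even. If $n=3$, then $k\in\{1,3\}$.
\end{lemma}
\begin{proof}
Since $G(-x)=(-1)^kG(x)$, we have $\star G^*\omega(-x)=(-1)^{n(k-1)}{\star G^*\omega}(x)$. The function $\star G^*\omega$ is positive away from the origin, so $n(k-1)$ is even.

Suppose that $n=3$ and $k\geq4$. By Calabi's rigidity theorem \cite{Cal67} (see also \cite{dCW71}), a minimal homothety of $\Sp^2$ of degree $k$ has the form $\Phi=A\circ\Phi_k$ for a linear isometry $A\colon\cH_k\to\R^m$. Averaging $A^*\omega$ over $\SO(3)$, we obtain an invariant calibration $\omega_0$ on $\cH_k$ for which $V_k$ is a conformal curve.

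Let $K=k(k+1)$, and let $(Y_j)_{|j|\leq k}$ be the usual orthonormal weight basis of $\cH_k\otimes\mathbb C$. Thus $\overline{Y_j}=(-1)^jY_{-j}$, and the angular momentum operators act by $J_3Y_j=jY_j$ and $J_\pm Y_j=\sqrt{K-j(j\pm1)}\,Y_{j\pm1}$. Put $\tau_j=\omega_0(Y_0,Y_j,Y_{-j})$, so that $\tau_0=0$. For $j\geq1$, $|\tau_j|$ is the absolute value of $\omega_0$ on the orthonormal frame $(Y_0,\sqrt2\operatorname{Re}Y_j,\sqrt2\operatorname{Im}Y_j)$. For $j=1$ this frame spans the tangent plane of $V_k$ at the pole. Hence $|\tau_1|=1$ and $|\tau_j|\leq1$.

By invariance, applying the Casimir operator to the first argument of $\omega_0$ has the same effect as applying it to the tensor product of the last two. These two operators are $K$ and $2K+2J_3\otimes J_3+J_+\otimes J_-+J_-\otimes J_+$. Therefore
\[
(K-2j^2)\tau_j+(K-j(j+1))\tau_{j+1}+(K-j(j-1))\tau_{j-1}=0 .
\]
Taking $j=1,2,3$ gives
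\[
\tau_2=-\tau_1,\qquad \tau_3=-\frac{6}{K-6}\,\tau_1,\qquad \tau_4=\frac{K+6}{K-6}\,\tau_1 ,
\]
which contradicts $|\tau_4|\leq1$.
\end{proof}

\subsection{Estimates for the form $\Omega$}
For the rest of this section, $k\geq2$ is fixed, $d=k-1$, the product $dn$ is even, and $n$ is large in terms of $k$. \emph{The positive constants $c$ and $C$ depend only on $k$.} The symbols $\E$ and $\|\cdot\|_q$ refer to the standard Gaussian measure. We view $f\in\cH_k^n$ as a map $\R^n\to\R^n$, so that $\Omega(f)=\E\det Df$, and call $f$ a \emph{frame} if its components are orthonormal. Precomposition with a rotation preserves frames and $\Omega$. Our goal is to show that
\[
g=\alpha_k^{-1}\big(\partial_1V_k(e_1),\dots,\partial_nV_k(e_1)\big)
\]
maximizes $\Omega$ among frames.

We use two classical facts. By hypercontractivity \cite{Nel73}, a polynomial $Q$ of degree at most $i$ satisfies $\|Q\|_q\leq q^{i/2}\|Q\|_2$ for $q\geq2$; Minkowski's inequality extends this to vector-valued $Q$. By the Gaussian isoperimetric inequality \cite{Bor75}, the distance $\rho$ to a closed set of measure at least $1/2$ satisfies $\mathbb P(\rho>r)\leq\mathbb P(x_1>r)$ for $r\geq0$.

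Write $x=(t,y)\in\R\times\R^{n-1}$, and let $p_j$ be the orthonormal Hermite polynomials. Elements of $\cH_k$ are eigenfunctions of $x\cdot\nabla-\Delta$ with eigenvalue $k$, that is, they belong to the $k$th Wiener chaos. Recall that $\|DQ\|_2^2=i\|Q\|_2^2$ in the $i$th chaos. Every $f\in\cH_k^n$ has an orthogonal expansion
\[
f=p_k(t)\,a+p_d(t)\,By+\sum_{i=2}^kp_{k-i}(t)f^{(i)}(y),
\]
where $a\in\R^n$, $B$ is an $n\times(n-1)$ matrix, and $f^{(i)}$ is in the $i$th chaos. Set
\[
\delta(f)^2=\sum_{i=2}^k\|f^{(i)}\|_2^2,\qquad R_i=D_yf^{(i+1)},\qquad \ell_i=\operatorname{tr}(B^tR_i),\qquad 1\leq i\leq d.
\]
If $f$ is a frame, then $|a|^2+|B|^2+\delta(f)^2=n$. In this case the square matrix $(a,B)$ has operator norm at most one, since it consists of the inner products between two orthonormal systems. Comparing the terms of degree $k$ in the expansion gives
\begin{equation}\label{eq:jet}
\sqrt{d!}\,Df(1,y)=\big(\sqrt k\,a+d\,By,\ B+\sqrt d\,R_1(y)\big)+O(|y|^2)\quad\text{as }y\to0 .
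\end{equation}

We also need one-dimensional moments. Let $M=\E\,p_d(t)^n$ and $L=\|t\|_{dn}$. Stirling's formula gives $L\geq\sqrt{n/3}$. Choose $z_0\geq1$ larger than all zeros of $p_1,\dots,p_k$, and put $s=\max\{|t|,z_0\}$. Then
\begin{equation}\label{eq:moments}
|p_j(t)|\leq\frac{s^j}{\sqrt{j!}},\qquad \E\,s^{q}\leq2L^{q},\qquad M\geq c\,(d!)^{-n/2}L^{dn}
\end{equation}
for $0\leq j\leq k$ and $0\leq q\leq dn$. Indeed, $\sqrt{j!}\,p_j(t)=t^j\prod_z(1-z^2/t^2)$, where $z$ runs over the positive zeros of $p_j$. This gives the first bound. The second follows from $\E s^{dn}\leq L^{dn}+z_0^{dn}$ and H\"older's inequality. For the third, the product formula gives $(\sqrt{d!}\,p_d)^n\geq c|t|^{dn}$ when $t^2\geq n/4$. Elsewhere, $|\sqrt{d!}\,p_d|^n$ and $|t|^{dn}$ are at most $(n/4)^{dn/2}=o(L^{dn})$.

\begin{lemma}\label{lem:expansion}
There is $\varepsilon_0=\varepsilon_0(k)>0$ with the following property. Let $0<\varepsilon\leq\varepsilon_0$ and $f\in(\cH_k\otimes\mathbb C)^n$. Suppose that $(a,B)$ is real and has operator norm at most one, $\delta(f)\leq\varepsilon\sqrt n$, and $\|\ell_1\|_2\leq\varepsilon\sqrt n$. Then
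\[
\big|\Omega(f)-\sqrt k\,M\det(a,B)\big|\leq C\varepsilon M .
\]
\end{lemma}
\begin{proof}
We have $D_yf=p_d(t)B+R$ with $R=\sum_{i=1}^dp_{d-i}(t)R_i(y)$. Let $\ell=\operatorname{tr}(B^tR)$, and define functions $b_j$ on $\R^n$ by
\[
\det(\partial_tf,B+zR)=\sum_{j=0}^{n-1}b_jz^j,\qquad\text{so that}\qquad \det Df=\sum_{j=0}^{n-1}p_d^{\,n-1-j}b_j .
\]
The mean of $\partial_tf$ in $y$ is $\sqrt k\,p_d(t)a$. Hence the term $j=0$ contributes exactly $\sqrt kM\det(a,B)$ to $\Omega(f)$.

Let $1\leq j\leq n-1$. Hadamard's inequality, the bound $\xi\leq e^{(\xi^2-1)/2}$ applied to the lengths of the last $n-1$ columns, and $|B|^2\leq n-1$ give
\[
|\det(\partial_tf,B+zR)|\leq|\partial_tf|\exp\big(|z||\ell|+\tfrac12|z|^2|R|^2\big),\qquad z\in\mathbb C.
\]
Put $X_j=|\ell|/j+|R|/\sqrt j$. Cauchy's estimate on the circle $|z|=1/X_j$ yields $|b_j|\leq|\partial_tf|(e^{3/2}X_j)^j$; this also holds if $X_j=0$.

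The hypotheses imply $\|R_i\|_2\leq C\varepsilon\sqrt n$ for all $i$ and $\|\ell_i\|_2\leq C\varepsilon n$ for $i\geq2$. Fix $t$, take norms in $y$ only, and let $W=\sum_{i=0}^ds^{d-i}L^i$. By hypercontractivity, the bound on $\ell_1$, and $1\leq j\leq n$,
\[
\|X_j\|_{2j}\leq C\sum_{i=1}^ds^{d-i}j^{i/2}\Big(\frac{\|\ell_i\|_2}{j}+\frac{\|R_i\|_2}{\sqrt j}\Big)
\leq C\varepsilon\sum_{i=1}^ds^{d-i}n^{i/2}\leq C\varepsilon W .
\]
Also $\|\partial_tf\|_2\leq C(s^d+\sqrt n\,s^{d-1})\leq CW$. We apply the Cauchy--Schwarz inequality in $y$, expand $W^{j+1}$ into $k^{j+1}$ monomials, and integrate in $t$ using \eqref{eq:moments}. This gives
\begin{align*}
\E\big|p_d^{\,n-1-j}b_j\big|&\leq(C\varepsilon)^j(d!)^{-n/2}\,\E\big[s^{d(n-1-j)}W^{j+1}\big]\\
&\leq(C\varepsilon)^j(d!)^{-n/2}\,2k^{j+1}L^{dn}\leq(C'\varepsilon)^jM
\end{align*}
with $C'=C'(k)$. For $\varepsilon_0\leq1/(2C')$, summing over $j\geq1$ proves the lemma.
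\end{proof}

The next proof adapts Borell's argument for the tails of Gaussian polynomials; see \cite[Section 3.2]{LT91}.

\begin{lemma}\label{lem:concentration}
If $f$ is a frame with $\Omega(f)\geq cM$, then
\[
d!\max_{\Sp^{n-1}}|Df|^2\geq n-C\sqrt n .
\]
\end{lemma}
\begin{proof}
The polynomial $Q=Df/\sqrt n$ is homogeneous of degree $d$, and $\|D^jQ\|_2\leq C$ for every $j$. For large enough $C$, the set $\{\sum_{j<d}|D^jQ|\leq C\}$ therefore has measure at least $1/2$. The distance $\rho$ to this set satisfies $\|\rho\|_{dn}\leq L$. Let $q_0=\max_{\Sp^{n-1}}|Q|$. Taylor's formula at a nearest point of the set gives $|Q|\leq q_0\rho^d+C(1+\rho)^{d-1}$. Since $\det Df\leq|Q|^n$, we obtain from \eqref{eq:moments} that
\[
\Big(1-\frac Cn\Big)\frac{L^d}{\sqrt{d!}}\leq\Omega(f)^{1/n}\leq\|Q\|_n\leq q_0L^d+CL^{d-1}.
\]
Thus $\sqrt{d!}\,q_0\geq1-C/\sqrt n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
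The negative assertions follow from Lemma~\ref{lem:obstruction}. It remains to show that $\Omega(g)>0$ and that $g$ maximizes $\Omega$ among frames. Then $\omega=\Omega/\Omega(g)$ is a calibration, and $V_k$ is a conformal $\omega$-curve by equivariance and homogeneity.

\emph{Step 1: the frame $g$.} For $f\in\cH_k^n$, let $\Gamma=(\langle f_i,g_j\rangle)_{i,j}$. By \eqref{eq:standard} and \eqref{eq:jet},
\begin{equation}\label{eq:gram}
(a,B)=\Gamma\Lambda,\qquad \Lambda=\sqrt{d!}\,\kappa\operatorname{diag}(\sqrt k,\alpha_k,\dots,\alpha_k).
\end{equation}
For $f=g$ we have $\Gamma=I$, so the diagonal entries of $\Lambda$ are at most one. They are at least $1-C/n$, because $k!\dim\cH_k=n^k(1+O(1/n))$ and $\alpha_k^2\geq k$. Hence $c\leq\det\Lambda\leq1$ and $\delta(g)\leq C$.

Suppose that $f\in\cH_k^n$ has $(a,B)=\Lambda$. Then the first row of $B$ vanishes, and \eqref{eq:jet} shows that the linear part of $y\mapsto\det Df(1,y)$ is a positive multiple of $\ell_1$. Thus
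\begin{equation}\label{eq:gauge}
\ell_1=0\quad\text{if $(a,B)=\Lambda$ and $e_1$ is critical for $\det Df|_{\Sp^{n-1}}$.}
\end{equation}
This applies to $g$, since $\det Dg$ is invariant under the stabilizer $\SO(n-1)$ of $e_1$. Lemma~\ref{lem:expansion} with $\varepsilon=C/\sqrt n$ now gives $\Omega(g)\geq cM$.

\emph{Step 2: a maximizer is at bounded distance from $g$.} Let $f$ be a maximizing frame, so that $\Omega(f)\geq cM$. Rotate it so that $|Df|$ attains its maximum over $\Sp^{n-1}$ at $e_1$. Lemma~\ref{lem:concentration} gives $k|a|^2+|B|^2\geq n-C\sqrt n$, whence $\delta(f)^2\leq C\sqrt n$. Since $e_1$ is a maximum point, \eqref{eq:jet} gives $\ell_1(y)=-\sqrt{dk}\,\langle a,By\rangle$, whence $\|\ell_1\|_2\leq k$. By Lemma~\ref{lem:expansion} with $\varepsilon=Cn^{-1/4}$, we have $\det(a,B)\geq c$.

Rotate $f$ again, now so that $\det Df$ attains its maximum over $\Sp^{n-1}$ at $e_1$. By \eqref{eq:jet}, this does not decrease $\det(a,B)$. So $\det\Gamma\geq c$ by \eqref{eq:gram}. Write $\Gamma^{-1}f=g+u$. The components of $u$ are orthogonal to $T=\operatorname{span}\{g_1,\dots,g_n\}$, and computing the Gram determinant of $g+u$ gives
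\[
1+\|u\|_2^2\leq\det\big(I+(\langle u_i,u_j\rangle)_{i,j}\big)=(\det\Gamma)^{-2}.
\]
Therefore
\begin{equation}\label{eq:graph}
\|u\|_2\leq C\quad\text{and}\quad \Omega(f)=\det\Gamma\cdot\Omega(g+u)\leq\frac{\Omega(g+u)}{\sqrt{1+\|u\|_2^2}} .
\end{equation}

\emph{Step 3: $u=0$.} Suppose otherwise, and consider the complex polynomial $P(z)=\Omega(g+zu/\|u\|_2)$. All the tuples $g+zu/\|u\|_2$ have $(a,B)=\Lambda$. They also have $\ell_1=0$, because $\ell_1$ is affine in $z$ and \eqref{eq:gauge} applies to both $g$ and $g+u$. Lemma~\ref{lem:expansion} with $\varepsilon=\varepsilon_0$ shows that $|P(z)|\leq CM$ for $|z|\leq\varepsilon_0\sqrt n/2$.

Moreover, $P'(0)=0$. Indeed, the differential at $T$ of the function $\Omega$ on the oriented Grassmannian is an $\SO(n-1)$-invariant functional on $\operatorname{Hom}(T,T^\perp)$. Under $\SO(n-1)$, the space $\cH_k$ splits into the pairwise inequivalent irreducible spaces of harmonics of degrees $0,\dots,k$ on $\R^{n-1}$, and $T$ is the sum of those of degrees $0$ and $1$. The functional therefore vanishes by Schur's lemma.

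The Schwarz lemma now gives $|P(z)-P(0)|\leq CM|z|^2/n$ on the same disk. With \eqref{eq:graph} and $\Omega(g)\geq cM$, we obtain
\[
\Omega(f)\leq\Omega(g)\,\frac{1+C\|u\|_2^2/n}{1+c\|u\|_2^2}<\Omega(g)
\]
for large $n$. This contradicts the maximality of $f$. Hence $u=0$, and $\Omega(f)\leq\Omega(g)$ by \eqref{eq:graph}.
\end{proof}

\section{Growth lemmas}\label{sec:growth}

We use Uhlenbeck's regularity theorem \cite{Uhl77} together with Caccioppoli's inequality. They provide $\beta\in(0,1)$ and $C$, depending only on the dimensions, such that every scalar or vector-valued $n$-harmonic map $u$ on $B_{3r}$ satisfies
\begin{equation}\label{eq:uhlenbeck}
\sup_{B_r}|Du|+r^\beta[Du]_{\mathcal C^\beta(B_r)}\leq C\Big(\fint_{B_{2r}}|Du|^n\Big)^{1/n}\leq\frac{C^2}{r}\sup_{B_{3r}}|u| .
\end{equation}
In particular, locally bounded sequences of solutions of \eqref{eq:harmonic} are precompact in $\mathcal C^1_{loc}$. Letting $r\to\infty$ in \eqref{eq:uhlenbeck} also shows that an entire $n$-harmonic map with bounded average energy is affine.

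In this section, $F$ satisfies the hypotheses of Theorem~\ref{thm:asymptotics}, and constants may depend on $F$. We replace $F$ by $(F,1)\colon\R^n\to\R^{m+1}$, which preserves \eqref{eq:harmonic} and $h$. Now $|F|\geq1$, and we may define
\[
v=\log|F|,\qquad U=\frac F{|F|},\qquad \mu=\frac{\lambda}{|F|},\qquad \sigma=n\mu^{n-2}(\mu^2-|\nabla v|^2).
\]
Since $DF=e^v(DU+U\otimes\nabla v)$ and $|U|=1$, conformality gives
\begin{equation}\label{eq:conformality}
|DU\,w|^2+\langle\nabla v,w\rangle^2=\mu^2|w|^2\quad\text{for every vector }w .
\end{equation}
Thus $|\nabla v|\leq\mu$ and $\sigma\geq0$. Because of the constant last coordinate, $F(x)$ is never in the image of $DF(x)$. Hence $\sigma>0$ wherever $\lambda>0$.

Testing \eqref{eq:harmonic} with multiples of $e^{-(n-1)v}\Psi$, where $\Psi$ is any $\mathcal C^1$ map into $\R^{m+1}$, gives the weak identity
\begin{multline*}
\Div\big(\mu^{n-2}((DU)^t\Psi+\langle U,\Psi\rangle\nabla v)\big)\\
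=\mu^{n-2}\big\langle DU+U\otimes\nabla v,\ D\Psi-(n-1)\Psi\otimes\nabla v\big\rangle .
\end{multline*}
For $\Psi=U$, it reads
\begin{equation}\label{eq:v}
\Div(\mu^{n-2}\nabla v)=\sigma .
\end{equation}
Substituting \eqref{eq:v} back into the identity yields
\begin{multline}\label{eq:U}
\Div\big(\mu^{n-2}(DU)^t\Psi\big)=\mu^{n-2}\big(\langle DU,D\Psi\rangle-(n-1)|\nabla v|^2\langle U,\Psi\rangle\big)\\
-n\mu^{n-2}\langle DU\,\nabla v,\Psi\rangle-\sigma\langle U,\Psi\rangle .
\end{multline}

\begin{lemma}\label{lem:flux}
There is $C$ such that, for every $a\in\R$,
\[
\int_{\R^n}\sigma\,dx+\int_{\R^n}\frac{|\nabla v|^n}{1+(v-a)^2}\,dx\leq C .
\]
\end{lemma}
\begin{proof}
By the growth hypothesis and \eqref{eq:uhlenbeck}, there are arbitrarily large $R$ for which $0\leq v\leq C\log R$ on $B_R$. Let $\eta_R$ be the logarithmic cutoff that equals one on $B_{\sqrt R}$ and vanishes outside $B_R$. It satisfies $\int|\nabla\eta_R|^n\leq C(\log R)^{1-n}$. We test \eqref{eq:v} with $\eta_R^n(1+v)$. As $\mu^n=\mu^{n-2}|\nabla v|^2+\sigma/n$, we get
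\[
\int\eta_R^n\mu^n\leq n\int\eta_R^{n-1}\mu^{n-1}(1+v)|\nabla\eta_R| .
\]
H\"older's inequality gives $\int_{B_{\sqrt R}}\mu^n\leq n^n\int(1+v)^n|\nabla\eta_R|^n\leq C\log R$. Next, test \eqref{eq:v} with $\eta_{\sqrt R}\,(3+\arctan(v-a))$. The second factor lies between $1$ and $5$, so
\begin{align*}
\int\eta_{\sqrt R}\Big(\sigma+\frac{|\nabla v|^n}{1+(v-a)^2}\Big)&\leq5\int_{B_{\sqrt R}}\mu^{n-1}|\nabla\eta_{\sqrt R}|\\
&\leq C(\log R)^{\frac{n-1}n}(\log R)^{\frac{1-n}n}=C .
\end{align*}
Let $R\to\infty$.
\end{proof}

The next lemma uses a rescaling argument of Zalcman--Brody type; compare \cite{IPim26}.

\begin{lemma}\label{lem:bounded}
The function $|x|\mu(x)$ is bounded on $\R^n$.
\end{lemma}
\begin{proof}
Suppose that $|z_j|\mu(z_j)\to\infty$, so that $|z_j|\to\infty$. Let $x_j$ maximize $(|z_j|/2-|x-z_j|)\mu(x)$, and put $2\rho_j=|z_j|/2-|x_j-z_j|$. Then $\rho_j\mu(x_j)\to\infty$, we have $\mu\leq2\mu(x_j)$ on $B_{\rho_j}(x_j)$, and these balls leave every compact set. The maps
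\[
G_j(y)=\frac{F(x_j+y/\mu(x_j))}{|F(x_j)|}
\]
satisfy $|\log|G_j(y)||\leq2|y|$ for $|y|<\rho_j\mu(x_j)$. A subsequence converges in $\mathcal C^1_{loc}(\R^n)$ to a nowhere vanishing solution $G$ of \eqref{eq:harmonic}, with $\mu_G\leq2$ and $\mu_G(0)=1$.

The integrals in Lemma~\ref{lem:flux} are scale invariant. Since $\sigma$ is integrable, we get $\sigma_G=0$, so $w=\log|G|$ satisfies $|\nabla w|=\mu_G$. By \eqref{eq:v}, $w$ is a Lipschitz $n$-harmonic function. It is therefore affine, with $|\nabla w|=1$. But Lemma~\ref{lem:flux} with $a=v(x_j)$ gives $\int_{\R^n}(1+w^2)^{-1}<\infty$, which is impossible for $n\geq2$.
\end{proof}

From now on we write $x=e^t\theta$ and use the product metric on $\R\times\Sp^{n-1}$. In this metric, $\mu$ and $\sigma$ are multiplied by $|x|$ and $|x|^n$, respectively, and we keep the same symbols. The identities \eqref{eq:conformality}--\eqref{eq:U} are conformally invariant and remain valid. A bar denotes the average over $\theta$. By Lemma~\ref{lem:bounded}, the functions $\mu$, $|\nabla v|$, $|DU|$ and $v-\bar v$ are bounded. Set
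\[
\nu=\overline{v_t},\qquad \Theta=\overline{\mu^{n-2}v_t},\qquad E=\overline{\mu^n}-\Theta\nu,\qquad b=\overline{\mu^{n-2}v_t(v-\bar v)} .
\]
By \eqref{eq:v}, $\Theta(t)$ is the integral of $\sigma$ over $B_{e^t}$ divided by the area of $\Sp^{n-1}$. Thus $\Theta\geq0$, $\Theta'=\bar\sigma$, and $\Theta$ increases to a positive finite limit, which we write as $\alpha^{n-1}$. Furthermore,
\begin{equation}\label{eq:E}
E=\overline{(\mu^{n-1}-\bar\mu^{\,n-1})(\mu-\bar\mu)}+\bar\mu\;\overline{\mu^{n-2}(\mu-v_t)}+\Theta\;\overline{(\mu-v_t)}
\end{equation}
is a sum of three non-negative terms, and \eqref{eq:v} gives
\begin{equation}\label{eq:b}
b'=E+\overline{\sigma\,(v-\bar v-1/n)} .
\end{equation}

\begin{lemma}\label{lem:blowdown}
We have $\alpha=\alpha_k$ for some $k\geq1$. If $t_j\to\infty$, a subsequence of $e^{-\bar v(t_j)}F(t_j+t,\theta)$ converges in $\mathcal C^1_{loc}(\R\times\Sp^{n-1})$ to $e^{\alpha t}\Phi(\theta)$, where $\Phi$ is a minimal homothety of degree $k$.
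\end{lemma}
\begin{proof}
Since $b$ is bounded and $\bar\sigma$ is integrable, \eqref{eq:b} shows that $\int_0^\infty E<\infty$. Since $\nabla v$ is bounded, the rescaled maps are locally bounded and bounded away from zero. A subsequential limit $G$ has $E\equiv0$ and $\Theta\equiv\alpha^{n-1}$. By \eqref{eq:E}, it satisfies $v_t=\mu=\bar\mu=\alpha$. Then $|\nabla v|\leq\mu$ gives $\nabla_\theta v=0$, and \eqref{eq:conformality} gives $U_t=0$. Hence $G=e^{\alpha t}\Phi(\theta)$, where $|\Phi|=1$ and $D\Phi$ multiplies lengths by $\alpha$. Equation \eqref{eq:harmonic} becomes $-\Delta_{\Sp^{n-1}}\Phi=(n-1)\alpha^2\Phi$. Therefore $(n-1)\alpha^2=k(k+n-2)$ for some $k\geq1$, and the components of $\Phi$ are spherical harmonics of degree $k$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We keep the notation of Section~\ref{sec:growth} and write $\|\cdot\|_2$ for the normalized $L^2$ norm on $\{t\}\times\Sp^{n-1}$. Let $\Psi(t,\cdot)$ be the componentwise orthogonal projection of $U(t,\cdot)$ onto the spherical harmonics of degree less than $k$, and put
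\[
\cE=E+\|\Psi\|_2^2 .
\]
By Lemma~\ref{lem:blowdown}, as $t\to\infty$ we have $\cE\to0$ and, uniformly in $\theta$, $\mu\to\alpha$, $v_t\to\alpha$ and $v-\bar v\to0$.

\begin{lemma}\label{lem:decay}
For all large $T$,
\[
|\alpha-\nu(T)|+\|U_t(T,\cdot)\|_2^2\leq C\cE(T)\quad\text{and}\quad\int_T^\infty\cE\,dt\leq C\cE(T).
\]
\end{lemma}
\begin{proof}
We work where $\alpha/2\leq v_t\leq\mu\leq2\alpha$. There \eqref{eq:E} gives $\|\mu-\bar\mu\|_2^2+\overline{(\mu-v_t)}\leq CE$. Each of the functions $|U_t|^2$, $|\nabla_\theta v|^2$, $\sigma$ and $(\mu-v_t)^2$ is at most $C(\mu-v_t)$, by \eqref{eq:conformality}. Since $\bar\mu-\nu=\overline{(\mu-v_t)}$, it follows that
\begin{equation}\label{eq:errors}
\|U_t\|_2^2+\|\nabla_\theta v\|_2^2+\bar\sigma+\|\mu-\nu\|_2^2+\|v_t-\nu\|_2^2+\big|\,\overline{\mu^2}-\nu^2\big|\leq CE .
\end{equation}
Jensen's inequality gives $\nu^{n-1}\leq\Theta\leq\alpha^{n-1}$. On the other hand, \eqref{eq:conformality} and the expansion of $U$ in spherical harmonics give
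\[
(n-1)\overline{\mu^2}\geq\|\nabla_\theta U\|_2^2\geq(n-1)\alpha^2(1-\|\Psi\|_2^2).
\]
Hence $0\leq\alpha-\nu\leq C\cE$, which proves the first claim. It also follows that
\[
\int_T^\infty\bar\sigma\,dt=\alpha^{n-1}-\Theta(T)\leq\alpha^{n-1}-\nu(T)^{n-1}\leq C\cE(T).
\]
Since $b=\overline{(\mu^{n-2}v_t-\nu^{n-1})(v-\bar v)}$, the Poincar\'e inequality and \eqref{eq:errors} give $|b|\leq CE$. Integrating \eqref{eq:b}, we obtain
\begin{equation}\label{eq:tail}
\int_T^\infty E\,dt\leq C\cE(T).
\end{equation}

It remains to estimate $\Psi$. This map is $\mathcal C^1$, with $\|\Psi_t\|_2\leq\|U_t\|_2$. As it belongs to a fixed finite-dimensional space on each sphere, $|\Psi|+|\nabla_\theta\Psi|\leq C\|\Psi\|_2$. Let $q=\overline{\mu^{n-2}\langle U_t,\Psi\rangle}$, so that $|q|\leq C\cE$. By \eqref{eq:errors}, the functions $\mu^{n-2}-\nu^{n-2}$, $\mu^{n-2}|\nabla v|^2-\nu^n$ and $DU\,\nabla v$ have $L^2$ norm $O(\sqrt E)$. Averaging \eqref{eq:U} over $\theta$ therefore gives
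\[
q'=\nu^{n-2}\big(\|\nabla_\theta\Psi\|_2^2-(n-1)\nu^2\|\Psi\|_2^2\big)+O\big(E+\sqrt E\,\|\Psi\|_2\big).
\]
Here $\|\nabla_\theta\Psi\|_2^2\leq(n-1)\alpha_{k-1}^2\|\Psi\|_2^2$, while $\nu\to\alpha_k>\alpha_{k-1}$. By Young's inequality, $q'\leq-c\|\Psi\|_2^2+CE$ for some $c>0$ and all large $t$. Integrating and using \eqref{eq:tail}, we conclude that $\int_T^\infty\|\Psi\|_2^2\,dt\leq C\cE(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
By Lemma~\ref{lem:decay}, the function $I(T)=\int_T^\infty\cE\,dt$ satisfies $I\leq-CI'$ for large $T$, so it decays exponentially. The Cauchy--Schwarz inequality on unit intervals shows that $\sqrt{\cE}$ is integrable at infinity as well. Hence so are $|\alpha-\nu|$ and $\|U_t\|_2$. It follows that $\bar v(t)-\alpha t$ converges to a number $\log c$, and that $U(t,\cdot)$ converges in $L^2$. By Lemma~\ref{lem:blowdown}, its limit $\Phi$ is a minimal homothety of degree $k$. The coordinate that we added to $F$ vanishes in this limit, and we discard it.

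Since $v-\bar v\to0$ uniformly, we have $|F(x)|\leq C(1+|x|)^{\alpha}$. The maps $r^{-\alpha}F(r\,\cdot)$, $r\geq1$, are thus precompact in $\mathcal C^1_{loc}(\R^n)$, and their only limit point as $r\to\infty$ is $G(x)=c|x|^\alpha\Phi(x/|x|)$. This proves the convergence. It gives $|F(x)|/|x|^\alpha\to c$, so $F$ is proper, and
\[
r^{-n(\alpha-1)}h(r)\to\fint_{B_1}(c\alpha|x|^{\alpha-1})^n\,dx=c^n\alpha^{n-1}.
\]
Hence $h$ is bounded exactly when $k=1$. By \eqref{eq:uhlenbeck}, this is equivalent to $F$ being affine. Finally, if $F$ is a conformal $\omega$-curve, then so is $G$, and $n(k-1)$ is even by Lemma~\ref{lem:obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Suppose that $F$ is not affine and that the third alternative fails. Then Theorem~\ref{thm:asymptotics} applies with $k\geq2$. Lemma~\ref{lem:obstruction}, applied to the limit, gives $k=3$, and $\alpha_3=\sqrt6$. Ikonen \cite[Theorem 1.4]{Iko26} constructs a non-affine homogeneous associative curve $\R^3\to\R^7$, which must therefore belong to the second class. The exponentially growing Special Lagrangian curve of \cite[Proposition 1.6]{IP24} belongs to the third.
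\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that a non-affine conformal curve satisfies \eqref{eq:gap}. Theorem~\ref{thm:asymptotics} applies with $k\geq2$, and with $k\geq3$ if $n$ is odd. Thus $\alpha_k\geq\gamma_n$, while $r^{-n(\alpha_k-1)}h(r)$ has a positive limit. This contradicts \eqref{eq:gap}. For weakly conformal $n$-harmonic maps, the same argument gives the exponent $\alpha_2$, and $V_2$ shows that it is optimal.

For the optimality of $\gamma_n$, it suffices to find a non-constant conformal curve that is homogeneous of degree $\gamma_n$ and to multiply it by a constant. For $n\geq\max\{n_0(2),n_0(3)\}$, Theorem~\ref{thm:cones} provides $V_2$ when $n$ is even and $V_3$ when $n$ is odd. For $n=2$, take $z\mapsto z^2$. For $n=3$, take the associative curve from the proof of Corollary~\ref{cor:three}.

For $n=4$, consider the Pontryagin form on the space of real $3\times3$ matrices,
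\[
\varphi=\frac12\sum_{i<j}\varphi_{ij}\wedge\varphi_{ij},\qquad \varphi_{ij}=\sum_{l=1}^3dx_{il}\wedge dx_{jl}.
\]
Gluck, Mackenzie and Morgan \cite{GMM95} proved that its comass is $\sqrt{3/2}$; this is the case of the Grassmannian of $3$-planes in $\R^6$. See also \cite{DH99}. Let $\pi\colon\Sp^3\to\SO(3)$ be the standard double cover. The map $\pi/\sqrt3$ takes values in the unit sphere and multiplies lengths by $\sqrt{8/3}=\gamma_4$. Hence $G(x)=|x|^{\gamma_4}\pi(x/|x|)$ is a weakly conformal $\mathcal C^1$ map.

The tangent plane of $G$ at the identity matrix has the orthonormal basis $I/\sqrt3$, $A_1/\sqrt2$, $A_2/\sqrt2$, $A_3/\sqrt2$, where $A_iw=e_i\times w$. Since $\varphi_{ij}(X,Y)=(XY^t-YX^t)_{ij}$, each of the three terms of $\varphi$ equals $1/\sqrt6$ on this basis, and their sum is $\sqrt{3/2}$. The form $\varphi$ is invariant under right multiplication by $\SO(3)$. So $G$ is a conformal curve for one of the calibrations $\pm\sqrt{2/3}\,\varphi$.
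\end{proof}

\begin{thebibliography}{GMM95}

\bibitem[Bor75]{Bor75} C. Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30 (1975), 207--216.

\bibitem[Cal67]{Cal67} E. Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. 1 (1967), 111--125.

\bibitem[CKM20]{CKM20} D. R. Cheng, S. Karigiannis and J. Madnick, \emph{Bubble tree convergence of conformally cross product preserving maps}, Asian J. Math. 24 (2020), 903--984.

\bibitem[dCW71]{dCW71} M. P. do Carmo and N. R. Wallach, \emph{Minimal immersions of spheres into spheres}, Ann. of Math. (2) 93 (1971), 43--62.

\bibitem[DH99]{DH99} J. Dadok and R. Harvey, \emph{The Pontryagin $4$-form}, Proc. Amer. Math. Soc. 127 (1999), 3175--3180.

\bibitem[GMM95]{GMM95} H. Gluck, D. Mackenzie and F. Morgan, \emph{Volume-minimizing cycles in Grassmann manifolds}, Duke Math. J. 79 (1995), 335--404.

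\bibitem[HL82]{HL82} R. Harvey and H. B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem[Iko25]{Iko25} T. Ikonen, \emph{Entire conformal curves are affine or have super-Euclidean energy growth}, arXiv:2509.04414.

\bibitem[Iko26]{Iko26} T. Ikonen, \emph{Singular sets of conformal curves are discrete}, arXiv:2611.21505.

\bibitem[Ili26]{Ili26} A. Iliashenko, \emph{Discreteness of critical points and fibres and two-map unique continuation for conformal $\phi$-curves and weakly-conformal $k$-harmonic maps}, arXiv:2611.36533.

\bibitem[IP24]{IP24} T. Ikonen and P. Pankka, \emph{Liouville's theorem in calibrated geometries}, arXiv:2410.02722.

\bibitem[IP26]{IPim26} T. Ikonen and J. Pim, \emph{A rescaling principle for quasiregular curves with applications to hyperbolicity}, arXiv:2607.09353.

\bibitem[LT91]{LT91} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, Berlin, 1991.

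\bibitem[Nel73]{Nel73} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973), 211--227.

\bibitem[Pan20]{Pan20} P. Pankka, \emph{Quasiregular curves}, Ann. Acad. Sci. Fenn. Math. 45 (2020), 975--990.

\bibitem[Smi11]{Smi11} A. M. Smith, \emph{A theory of multiholomorphic maps}, preprint, 2011.

\bibitem[Tak66]{Tak66} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan 18 (1966), 380--385.

\bibitem[Uhl77]{Uhl77} K. Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}, Acta Math. 138 (1977), 219--240.

\end{thebibliography}
\end{document}
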